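\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\prob}{\mathbf{P}}
\newcommand{\mean}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\der}{\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]

\title{A short analysis of spatial birth--death swap chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dominated coupling from the past draws exactly from a spatial point process by
running a lower and an upper chain until they agree. For the Strauss process,
Huber bounded the chance that they still disagree after $N$ events, and showed
that allowing a swap move with probability $1/4$ doubles the range of
intensities covered by the bound. This paper gives a simpler proof of that
theorem. When the bounding chains are updated by two symmetric rules, the effect
of a birth on the gap between them is a difference of two values of a single
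function. Given the birth times, the expected gap is then bounded by a product,
and the Poisson generating function finishes the proof. No classification of
births and no differential inequality is needed. One calculation covers every
swap probability, and gives a slightly better constant.
\end{abstract}

\section{Introduction}

Point patterns that show repulsion are often modeled by a density with respect
to a Poisson process. The Strauss process \cite{kellyr1976,strauss1975} is a
standard example. Such a model is the stationary distribution of a spatial
birth--death chain \cite{preston1977}, so it can be sampled approximately by
running the chain for a long time.

Perfect simulation removes the approximation. Kendall and M{\o}ller
\cite{kendallm2000} adapted the coupling from the past (CFTP) method of Propp
and Wilson \cite{proppw1996} to these chains. Their dominated CFTP traps the
chain between a lower and an upper configuration, and its running time is the
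number of events needed to bring the two together.

Huber \cite{huber2012} added a swap move, in which a new point replaces the only
point that blocks it. The move comes from the chain of Dyer and Greenhill
\cite{dyerg2000} for independent sets, whose bounding chain was studied in
\cite{huber2004}. The main result of \cite{huber2012}, Theorem 4.1 there, bounds
the running time both without swaps and with swap probability $1/4$. Its proof
derives a differential inequality for the expected number of undecided points.
To handle swaps, it sorts births into three types as in \cite{huber2004},
tabulates the effect of each type with and without a swap, and compares the
areas of the three corresponding regions by double counting.

The purpose here is to prove the same theorem without these steps. The types,
the table and the double counting are replaced by one identity,
equation~\eqref{EQN:identity} below. The differential inequality is avoided by
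conditioning on the birth times. Nothing is assumed beyond elementary properties
of Poisson processes.

Section~\ref{SEC:model} describes the model and the swap chain.
Section~\ref{SEC:dcftp} describes the algorithm and puts its update in symmetric
form. Section~\ref{SEC:runtime} states and proves the running time bound.

\section{Repulsive point processes}
\label{SEC:model}

Let $(S,\rho)$ be a separable metric space carrying a diffuse measure $\lambda$
with $0<\lambda(S)<\infty$. A \textit{configuration} is a finite subset $x$ of
$S$, and $\#x$ is its size. Fix $\beta_1>0$, $\beta_2\in[0,1]$ and $R>0$. With
respect to the Poisson process of intensity $\lambda$, the \textit{Strauss
process} has density proportional to $\beta_1^{\#x}\beta_2^{s(x)}$, where $s(x)$
counts the pairs in $x$ at distance at most $R$. Writing $B(v,R)$ for the closed
ball of radius $R$ about $v$, set
\[
r=\sup_{v\in S}\lambda(B(v,R)),\qquad
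m=\beta_1\lambda(S),\qquad
\gamma=\beta_1(1-\beta_2)r.
\]

\subsection{The dominating chain}

Take a Poisson process of triples $(v,s,y)\in S\times\mathbf{R}\times(0,\infty)$
with intensity $\beta_1\lambda(\der v)\,\der s\,e^{-y}\der y$. A triple stands
for a point $v$ that is born at time $s$ and dies at time $s+y$. The
\textit{dominating chain} $D(t)$ is the set of points alive at time $t$, and its
births and deaths are called \textit{events}. So points arrive at rate $m$, with
independent locations drawn from $\lambda/\lambda(S)$, and each dies at rate 1.

Integrating the intensity over $s$ first shows that $\#D(t)$ is Poisson with
mean $m$. In the same way, the number of births and the number of deaths in an
interval of length $t$ are each Poisson with mean $mt$.

\subsection{The birth--death swap chain}

Fix a swap probability $p\in[0,1]$. When $v$ is born in $D$, it receives two
marks, made with fresh independent coin flips:
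\begin{itemize}
\item A set $A$ of \textit{blockers}. Each point already alive in $D$ and within
distance $R$ of $v$ is placed in $A$ with probability $1-\beta_2$.
\item A \textit{swap indicator} $\sigma$, which is 1 with probability $p$ and 0
otherwise.
\end{itemize}
Given the past, a point $w$ that is alive just before the birth therefore has
\begin{equation}
\label{EQN:block}
\prob(w\in A)=(1-\beta_2)\frac{\lambda(B(w,R))}{\lambda(S)}\leq\frac{\gamma}{m}.
\end{equation}

The \textit{target chain} $X\subseteq D$ loses each of its points when that
point dies. At a birth, if $\#(A\cap X)\leq\sigma$ then $X$ becomes
$(X\setminus A)\cup\{v\}$, and otherwise it stays as it is. This is the chain of
\cite{huber2012}, and $p=0$ gives the ordinary birth--death chain. The Strauss
process is stationary for it. That fact is the reason for the algorithm, but it
plays no part in the running time bound.

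\section{Perfect simulation with bounding chains}
\label{SEC:dcftp}

Count events backward from time 0, and let $\tau_N$ be the time of the $N$th
one. Dominated CFTP starts a \textit{lower chain} at $L_N(\tau_N)=\varnothing$
and an \textit{upper chain} at $U_N(\tau_N)=D(\tau_N)$, and updates both up to
time 0. If $L_N(0)=U_N(0)$, this configuration is the output. If not, $N$ is
doubled, and the events and marks already drawn are kept.

\subsection{Updating the lower and upper chains}
\label{SBS:update}

Let $L\subseteq U$ be the current pair. A point that dies is deleted from both
sets. At a birth $v$ with marks $(A,\sigma)$, first compute
\[
\ell=\#(A\cap L),\qquad u=\#(A\cap U),
\]
and then apply both of the following rules.
\begin{itemize}
\item[(a)] If $\ell\leq\sigma$, add $v$ to $U$ and delete the $\ell$ blockers
from $L$.
\item[(b)] If $u\leq\sigma$, add $v$ to $L$ and delete the $u$ blockers from
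$U$.
\end{itemize}
Rule (a) acts when some configuration between $L$ and $U$ accepts the birth, and
rule (b) acts when all of them do.

This is the same algorithm as in \cite{huber2012}. For $\sigma=0$, the point $v$
joins $U$ when nothing in $L$ blocks it, and joins $L$ when nothing in $U$
blocks it. For $\sigma=1$, Cases 1, 2 and 3 of \cite[Section 3.1]{huber2012} are
the births at which both rules act, neither acts, and only (a) acts,
respectively.

The update has the usual \textit{funneling property}: for two pairs $(L,U)$ and
$(L',U')$ driven by the same events and marks, the inclusions
\begin{equation}
\label{EQN:nested}
L\subseteq L'\subseteq U'\subseteq U
\end{equation}
persist once they hold. This is clear at a death. At a birth, each of the
conditions
\[
u\leq\sigma,\qquad u'\leq\sigma,\qquad \ell'\leq\sigma,\qquad \ell\leq\sigma
\]
implies the next. Hence if $v$ is added to one set in \eqref{EQN:nested}, it is
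added to all sets to its right, and if the blockers are deleted from one set,
they are deleted from all sets to its left. Taking $L'=U'=X$ shows in particular
that the target chain stays trapped.

\section{Bounding the running time}
\label{SEC:runtime}

Call the points of $U\setminus L$ \textit{undecided}. The algorithm stops when
none is left at time 0. Undecided points die at rate 1, so what matters is how
quickly births can replace them.

\begin{theorem}
\label{THM:runtime}
Let $p\in[0,1]$ and $\kappa=\max\{1-2p,\,2p\}$. For every $N\geq1$,
\begin{equation}
\label{EQN:runtime}
\prob\bigl(U_N(0)\neq L_N(0)\bigr)\leq
\exp(-0.09N)+\beta_1\lambda(S)
\exp\biggl(-\frac{N\bigl(1-\kappa\beta_1(1-\beta_2)r\bigr)}
{4\beta_1\lambda(S)}\biggr).
\end{equation}
\end{theorem}

Without swaps $\kappa=1$, and the bound decays exponentially in $N$ when
$\beta_1(1-\beta_2)r<1$. At $p=1/4$ the constant takes its least value
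$\kappa=1/2$, and the bound decays when $\beta_1(1-\beta_2)r<2$. These are the
two assertions of \cite[Theorem 4.1]{huber2012}, with $\exp(-0.09N)$ in place of
$2\exp(-0.09N)$.

The mean running time follows as in \cite{huber2012}. Suppose $m\geq1$ and
$\kappa\gamma<1$, and let $N^*$ be the least $N$ with $U_N(0)=L_N(0)$. Then
$\prob(N^*>N)$ is at most 1 and at most the right side of \eqref{EQN:runtime}.
Summing over $N$ gives
\[
\mean[N^*]\leq\sum_{N=0}^\infty e^{-0.09N}+1+
\int_0^\infty\min\bigl\{1,\,me^{-(1-\kappa\gamma)x/(4m)}\bigr\}\,\der x
\leq 13+\frac{4m(1+\ln m)}{1-\kappa\gamma},
\]
and doubling from $N=1$ generates at most $2N^*$ events.

\begin{proof}[Proof of Theorem \ref{THM:runtime}]
Set $t=N/(4m)$. Start a pair $(L,U)$ from $(\varnothing,D(-t))$ at time $-t$,
and let $Q=U\setminus L$, so that $\#Q=\#U-\#L$. Let $n_b$ and $n_d$ be the
numbers of births and deaths in $[-t,0]$. Each is Poisson with mean $mt$, so
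\begin{equation}
\label{EQN:pgf}
\mean[z^{n_b}]=\mean[z^{n_d}]=e^{mt(z-1)}\qquad\mbox{for all }z>0.
\end{equation}

\textit{One birth}. When rule (a) acts it raises $\#U-\#L$ by $1+\ell$, and when
rule (b) acts it lowers $\#U-\#L$ by $1+u$. So the change in $\#Q$ is exactly
\begin{equation}
\label{EQN:identity}
h(\ell)-h(u),\qquad\mbox{where }h(k)=(1+k)\ind(k\leq\sigma).
\end{equation}
Averaged over $\sigma$, the sequence $h(0),h(1),h(2),\ldots$ becomes
$1,\,2p,\,0,\,0,\ldots$, which falls by at most $\kappa$ at each step. Since
$\sigma$ is independent of $A$ and the past, the mean change given these is at
most $\kappa(u-\ell)=\kappa\,\#(A\cap Q)$. Averaging over $A$ with
\eqref{EQN:block} bounds it by $(\kappa\gamma/m)\#Q$. Thus a birth multiplies
the mean of $\#Q$ by at most $1+\kappa\gamma/m$.

\textit{From time $-t$ to time $0$}. Condition on the birth times in $[-t,0]$.
They are independent of $D(-t)$ and of the locations, lifetimes and coin flips,
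so the mean of $\#Q$ starts at $m$, and the bound just proved holds at each
birth. During a period of length $s$ without births, nothing enters $Q$, and
each point of $Q$ survives with probability $e^{-s}$. These periods have total
length $t$, so multiplying the factors gives
\begin{equation}
\label{EQN:product}
\mean[\#Q(0)\mid\mbox{birth times}]\leq m\,e^{-t}(1+\kappa\gamma/m)^{n_b}.
\end{equation}

\textit{From time to events}. If $n_b+n_d<N$, then $\tau_N<-t$. In that case
$L\subseteq L_N\subseteq U_N\subseteq U$ holds at time $-t$, and by funneling it
holds at time 0. If instead $n_b+n_d\geq N$, then
$(2^{n_b}+2^{n_d})/2\geq2^{(n_b+n_d)/2}\geq2^{N/2}$. Either way,
\[
\ind\bigl(U_N(0)\neq L_N(0)\bigr)\leq
2^{-N/2}\,\frac{2^{n_b}+2^{n_d}}{2}+\#Q(0).
\]
Take expectations, using \eqref{EQN:pgf} and \eqref{EQN:product}:
\[
\prob\bigl(U_N(0)\neq L_N(0)\bigr)\leq
2^{-N/2}e^{mt}+m\,e^{-(1-\kappa\gamma)t}.
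\]
As $mt=N/4$ and $(\ln2)/2-1/4>0.09$, this proves \eqref{EQN:runtime}.
\end{proof}

The use of the mean of $\#Q$, the choice $t=N/(4m)$, and the control of births
and deaths by an exponential moment are all taken from \cite{huber2012}.
Averaging a product of one-step bounds over a Poisson number of steps is a
standard way of passing from discrete to continuous time. The value $p=1/4$ goes
back to \cite{dyerg2000}, and the numbers $1-2p$ and $2p$ appear in the case
analyses of \cite{huber2004,huber2012}. What is added here is the symmetric form
of the update and the identity \eqref{EQN:identity}, which exhibits these
numbers as consecutive drops of one sequence. The choice $p=1/4$ is the one that
makes $1,\,2p,\,0$ an arithmetic progression.

For chains without swaps there are other approaches. Ferrari, Fern\'andez and
Garcia \cite{ferrarifg2002} compare the clan of ancestors of a point with a
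branching process. Huber, Villella, Rozenfeld and Xu \cite{hubervrx2012} study
the planar hard core model with a potential that includes an area term. Neither
gives the bound for the swap chain.

\section{Conclusions}

A birth widens the gap between the bounding chains when it might be accepted,
and narrows the gap when it must be accepted. The same function measures both
effects, so the chains with and without swaps need only one calculation. The
Strauss model entered the proof only through \eqref{EQN:block}. For a general
repulsive pair interaction $\phi:S\times S\to[0,1]$, let $w$ block $v$ with
probability $1-\phi(v,w)$. Theorem~\ref{THM:runtime} then holds, by the same
proof, with $(1-\beta_2)r$ replaced by
$\sup_w\int_S(1-\phi(v,w))\,\lambda(\der v)$.

\end{document}
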